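\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OF}{\mathcal{OF}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\da}{{\downarrow}}

\begin{document}

\title{Observationally-induced powerdomains over arbitrary dcpos}
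\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battenfeld, Keimel and Streicher proved that the repletion of a compact continuous dcpo with respect to Heckmann's three-element algebra consists of its formal lenses. We determine this repletion for every dcpo. It consists of all formal lenses if and only if the lattice of open sets is reflexive for Lawson duality. This holds for all core-compact and all countable sober dcpos, but not for all sober dcpos.

We also answer their question whether another prototype yields the Plotkin powerdomain. A twelve-element prototype does so for all continuous dcpos, the powerdomain of the lifted booleans does not, and no prototype does so for all dcpos.
\end{abstract}

\maketitle

\section*{Introduction}

In the observationally-induced approach to computational effects, due to A.~Simpson and M.~Schr\"oder, an effect is specified by one algebra $R$ of observations, the \emph{prototype}. The type of computations over a dcpo $X$ is then its \emph{$R$-repletion} $R(X)$. Battenfeld, Keimel and Streicher \cite{BKS} developed this approach for dcpos and compared it with the classical powerdomains. Their main theorem concerns Heckmann's three-element algebra $\A$ and has two parts. For \emph{compact continuous} $X$, the repletion $\A(X)$ consists of all formal lenses of $X$. For \emph{continuous} $X$, the Plotkin powerdomain $\cP(X)$ is the subalgebra of $\A^{\A^X}$ generated by the evaluation maps. Since $\cP(X)$ is usually smaller than $\A(X)$, they ask whether a prototype $\cP(A)$, with $A$ for instance the lifted booleans, would always give back $\cP(X)$.

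After recalling the setting in Section~\ref{sec:prelim}, we determine $\A(X)$ in Section~\ref{sec:main} without any hypothesis on $X$. One would like the answer to be ``all formal lenses''. We show that this is correct exactly when the lattice of open sets of $X$ coincides with its double Lawson dual. In Section~\ref{sec:examples} we verify this condition for all core-compact dcpos, so in particular for all continuous and quasicontinuous ones, and for two further classes of sober dcpos. We also show that it fails for a countable complete lattice and for a sober, second countable frame.

Section~\ref{sec:plotkin} settles the question about prototypes. The powerdomain of the four-element Boolean lattice induces the Plotkin powerdomain on all continuous dcpos. Among the pointed continuous dcpos $A$, those for which $\cP(A)$ fails to do this are exactly the trees, and these include the lifted booleans. Over arbitrary dcpos every prototype fails. In particular, the second part of the theorem of \cite{BKS} does not extend to all dcpos, even if one replaces $\A$ by a larger algebra.

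Several earlier results are close to ours. In the category of topological spaces, Battenfeld and Schr\"oder \cite{BS} showed that the observationally-induced upper powerspace consists of the open filters for a wide class of spaces, but not for all. Double Lawson duals of open set lattices go back to Hofmann and Lawson \cite{HL}, and the related notion of co-sobriety to Escard\'o, Lawson and Simpson \cite{ELS}. The dcpos in our two counterexamples in Section~\ref{sec:examples} are known: they are the lattice of Miao, Xi, Li and Zhao \cite{MXLZ} and its frame of open sets, which Xu and Ji \cite{XJ} showed to be sober and not co-sober. Finally, Heckmann \cite{HeckObs} showed that two-valued observations do not always separate the points of an upper power module, and that the upper power constructions differ beyond continuous dcpos; see also \cite{CKL}. Our last theorem obtains such a failure in free algebras for observations in any given algebra.

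\section{Complete algebras and formal lenses}\label{sec:prelim}

Dcpos carry their Scott topology, and $\cO(X)$ is the lattice of open sets of $X$. The dcpos over which we form powerdomains are assumed to be nonempty. We refer to \cite{dom} for domain theory and use the axiom of choice freely. The truth value of a statement $s$ in $\Sigma=\{0<1\}$ is written $[s]$.

An \emph{algebra} is a dcpo with a continuous binary operation $\uplus$. Homomorphisms are continuous, and subalgebras are sub-dcpos. A \emph{dcpo-semilattice} is an algebra whose operation is associative, commutative and idempotent. The \emph{Plotkin powerdomain} $\cP(X)$ is the free dcpo-semilattice over $X$. We write $\Sigma_\vee$ and $\Sigma_\wedge$ for $\Sigma$ with join and meet as operation, and
\[
\A=\{(0,0)<(1,0)<(1,1)\}\subseteq\Sigma_\vee\times\Sigma_\wedge .
\]
Then $\A\cong\cP(\Sigma)$, and the projections $\pi_1,\pi_2$ exhibit $\Sigma_\vee$ and $\Sigma_\wedge$ as retracts of $\A$.

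\subsection{Repletion}

Fix an algebra $R$. A homomorphism $B\to B'$ is \emph{$R$-equable} if it induces an order isomorphism $\Hom(B',R)\to\Hom(B,R)$. A continuous map from a dcpo $X$ to an algebra $B$ is \emph{$R$-equable} if it induces an order isomorphism $\Hom(B,R)\to R^X$. An algebra $S$ is \emph{$R$-complete} if all $R$-equable homomorphisms are $S$-equable. We use the following facts from \cite[Sections 1 and 2]{BKS}.

\begin{enumerate}[label=(F\arabic*)]
\item The $R$-complete algebras include $R$ and are closed under limits and dcpo-powers.
\item Up to isomorphism, every dcpo $X$ has exactly one $R$-equable map into an $R$-complete algebra. This is the \emph{$R$-repletion} $X\to R(X)$. It can be realized as the evaluation map into a subalgebra of $R^{R^X}$.
\end{enumerate}

By (F1), retracts of $R$-complete algebras are $R$-complete. So are intersections of $R$-complete subalgebras, and their inverse images under homomorphisms between $R$-complete algebras. Directly from the definition, if $S$ is $R$-complete, then so is every $S$-complete algebra. In particular, $\Sigma_\wedge$-complete algebras are $\A$-complete.

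\begin{lem}\label{lem:free}
Let $R$ be a dcpo-semilattice and $X$ a dcpo. Then $X\to\cP(X)$ is $R$-equable. Hence it is the $R$-repletion if and only if $\cP(X)$ is $R$-complete.
\end{lem}

\begin{proof}
Every $f\in R^X$ has a unique homomorphic extension $\widetilde f$. If $f\le g$, then $(f,g)$ maps into the dcpo-semilattice $\{(r,r')\in R^2\mid r\le r'\}$. The components of its extension are $\widetilde f$ and $\widetilde g$, so $\widetilde f\le\widetilde g$.
\end{proof}

\subsection{Formal lenses}

An \emph{open filter} of a dcpo with continuous binary meets is a Scott-open subset closed under these meets. We allow it to be empty, so that open filters correspond to homomorphisms into $\Sigma_\wedge$.

Let $\cH(X)$ be the algebra of nonempty closed subsets of $X$ under $\cup$. Let $\OF(X)$ be the algebra of nonempty proper open filters of $\cO(X)$ under $\cap$. Both are ordered by inclusion. The algebra of \emph{formal lenses} is
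\[
\cL(X)=\{(C,\cU)\in\cH(X)\times\OF(X)\mid C\cap U\ne\emptyset\text{ for all }U\in\cU\}.
\]
We put $\cN_x=\{U\in\cO(X)\mid x\in U\}$ and $\eta(x)=(\da x,\cN_x)$. A continuous map $u\colon X\to\A$ is a pair of open sets $U_1\supseteq U_2$, and it has the homomorphic extension
\begin{equation}\label{eq:ext}
\widehat u\colon\cL(X)\to\A,\qquad \widehat u(C,\cU)=\bigl([C\cap U_1\neq\emptyset],\,[U_2\in\cU]\bigr).
\end{equation}
This identifies $\cL(X)$ with the subalgebra $\Hom_{0,1}(\A^X,\A)$ of $\A^{\A^X}$ consisting of the homomorphisms that preserve bottom and top.

Let $\Val(X)$ be the subalgebra of those formal lenses that satisfy, for all open sets $U$ and $W$, the \emph{Heckmann conditions}
\begin{enumerate}[label=(H\arabic*)]
\item if $C\cap U=\emptyset$ and $U\cup W\in\cU$, then $W\in\cU$;
\item if $U\in\cU$ and $C\cap W\ne\emptyset$, then $C\cap U\cap W\neq\emptyset$.
\end{enumerate}
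For nonempty finite $E\subseteq X$ put $\delta(E)=\biguplus_{x\in E}\eta(x)$. Thus $\delta(E)\le\delta(E')$ if and only if $E\subseteq\da E'$ and $E'\subseteq\ua E$. We need two more facts from \cite[Section 4]{BKS}, of which the second is Heckmann's theorem \cite[Theorem 6.1]{HeckVal}.

\begin{enumerate}[label=(F\arabic*),start=3]
\item For every dcpo $X$, the map $x\mapsto\da x$ into $\cH(X)$ is $\Sigma_\vee$-equable, $\OF(X)$ is $\Sigma_\wedge$-complete, and $\cL(X)$ is $\A$-complete.
\item For continuous $X$, the map $\eta\colon X\to\Val(X)$ is the Plotkin powerdomain. It is a continuous dcpo, and the $\delta(E)$ form a basis.
\end{enumerate}

\section{The $\A$-repletion of an arbitrary dcpo}\label{sec:main}

For $U\in\cO(X)$ let $\Box U=\{\cU\in\OF(X)\mid U\in\cU\}$.

\begin{defi}
A subalgebra $S$ of $\OF(X)$ is \emph{exact} if it contains every $\cN_x$ and each of its open filters has the form $S\cap\Box U$.
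\end{defi}

The \emph{Lawson dual} $M^*$ of a dcpo $M$ with top and continuous binary meets consists of its nonempty open filters, ordered by inclusion. We call $M$ \emph{reflexive} if the map $m\mapsto\{F\in M^*\mid m\in F\}$ is an isomorphism $M\to M^{**}$. Our main theorem is the following.

\begin{thm}\label{th:main}
Let $X$ be any dcpo.
\begin{enumerate}[label=(\alph*)]
\item There is a greatest exact subalgebra $\cE(X)$ of $\OF(X)$, and the $\A$-repletion of $X$ is the map $\eta$ into
\[
\{(C,\cU)\in\cL(X)\mid \cU\in\cE(X)\}.
\]
\item The map $\eta\colon X\to\cL(X)$ is the $\A$-repletion if and only if $\cO(X)$ is reflexive.
\end{enumerate}
\end{thm}

\subsection{The demonic component}

Let $S$ be a subalgebra of $\OF(X)$ containing every $\cN_x$. The \emph{trace} of an open filter $\fF$ of $S$ is the open set $\tr(\fF)=\{x\mid\cN_x\in\fF\}$. Since $\tr(S\cap\Box U)=U$, the algebra $S$ is exact if and only if $x\mapsto\cN_x$ is a $\Sigma_\wedge$-equable map into $S$. Put
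\[
S'=\{\cU\in S\mid \text{for all open filters $\fF$ of $S$:}\ \ \cU\in\fF\iff\tr(\fF)\in\cU\}.
\]
Thus $S$ is exact if and only if $S'=S$. Define $S_0=\OF(X)$, $S_{\alpha+1}=S_\alpha'$, and $S_\lambda=\bigcap_{\alpha<\lambda}S_\alpha$ at limit ordinals. This decreasing sequence is eventually constant, and we let $\cE(X)$ be its final value.

\begin{prop}\label{prop:demonic}
$\cE(X)$ is the greatest exact subalgebra of $\OF(X)$, and it is the $\Sigma_\wedge$-repletion of $X$.
\end{prop}

\begin{proof}
The set $S'$ contains every $\cN_x$ and is an intersection of equalizers of homomorphisms $S\to\Sigma_\wedge$. By (F1), (F3) and induction, all $S_\alpha$ are $\Sigma_\wedge$-complete subalgebras containing the $\cN_x$. The final one is exact, so it is the repletion by (F2).

Let $T\subseteq S$ be exact and let $\fF$ be an open filter of $S$. Then $T\cap\fF$ is an open filter of $T$ with the same trace, so it equals $T\cap\Box\tr(\fF)$. Hence $T\subseteq S'$. By induction $T\subseteq\cE(X)$.
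\end{proof}

\subsection{Separating the two components}

As in \cite[Section 4.3]{BKS}, we split a homomorphism into an angelic and a demonic part. Compactness of $X$ is used there to obtain a section of the projection $\cL(X)\to\cH(X)$. We get by with the local sections $C\mapsto(C,\cN_x)$, defined for $C\ni x$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
(a) Let $B$ be the set in the statement. It is the inverse image of $\cE(X)$ under the projection $\cL(X)\to\OF(X)$. These three algebras are $\A$-complete, and hence so is $B$. By \eqref{eq:ext}, every $u=(U_1,U_2)\in\A^X$ has a homomorphic extension to $B$ which depends monotonically on $u$. It remains to show that any homomorphism $\Phi\colon B\to\A$ with $\Phi\eta=u$ is given by \eqref{eq:ext}. Put $\psi_i=\pi_i\Phi$.

Suppose that $(C,\cU)$ and $(C,\cV)$ belong to $B$. Then $(C,\cU\cap\cV)$ lies below both of them, while
\[
\psi_1(C,\cU\cap\cV)=\psi_1(C,\cU)\vee\psi_1(C,\cV).
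\]
Hence $\psi_1(C,\cU)=\psi_1(C,\cV)$. Moreover $(C,\cN_x)\in B$ whenever $x\in C$. Thus $\Phi_H(C)=\psi_1(C,\cU)$ defines a map on all of $\cH(X)$, and this map preserves binary unions and therefore the order.

Let $(C_i)$ be a directed family in $\cH(X)$ with supremum $C$, and choose a point $x$ in one of its members. The $C_i$ containing $x$ are cofinal, and the corresponding pairs $(C_i,\cN_x)$ have supremum $(C,\cN_x)$ in $B$. So $\Phi_H$ is continuous. As $\Phi_H(\da x)=[x\in U_1]$, we obtain $\Phi_H(C)=[C\cap U_1\neq\emptyset]$ from (F3).

For the second component, $\cU\mapsto(X,\cU)$ is a homomorphism $\cE(X)\to B$. If $(C,\cU)\in B$, then $(C,\cU)\le(X,\cU)=(C,\cU)\uplus(X,\cU)$. This gives
\[
\psi_2(C,\cU)\le\psi_2(X,\cU)=\psi_2(C,\cU)\wedge\psi_2(X,\cU),
\]
so $\psi_2(C,\cU)=\psi_2(X,\cU)$. The homomorphism $\cU\mapsto\psi_2(X,\cU)$ therefore sends $\cN_x$ to $[x\in U_2]$. Since $\cE(X)$ is exact, it is the map $\cU\mapsto[U_2\in\cU]$.

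(b) If $\OF(X)$ is exact, then $\cL(X)$ is the repletion by (a). Conversely, suppose that $\eta\colon X\to\cL(X)$ is $\A$-equable, and let $\fF$ be an open filter of $\OF(X)$. The maps
\[
(C,\cU)\mapsto(1,[\cU\in\fF]),\qquad (C,\cU)\mapsto(1,[\tr(\fF)\in\cU])
\]
are homomorphisms $\cL(X)\to\A$ that agree on the image of $\eta$. So they are equal. Taking $C=X$ shows that $\fF=\Box\tr(\fF)$, so $\OF(X)$ is exact.

Finally, $\cO(X)^*$ arises from $\OF(X)$ by adding the improper filter as a top element. This element is compact, because a directed union of proper filters is proper. Hence the members of $\cO(X)^{**}$ are the open filters of $\OF(X)$ with this top element added. Thus $\OF(X)$ is exact if and only if $\cO(X)$ is reflexive.
\end{proof}

\section{Examples: reflexive and non-reflexive cases}\label{sec:examples}

A dcpo $X$ is \emph{core-compact} if $\cO(X)$ is a continuous lattice. We call $X$ \emph{countably generated} if it has a countable subset that lies in no proper sub-dcpo. Every countable dcpo has this property.

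Let $\cQ(X)$ be the set of nonempty compact saturated subsets of $X$, ordered by $\supseteq$. Recall that $X$ is \emph{coherent} if binary intersections of such sets are compact. It is \emph{well-filtered} if an open set containing the intersection of a filtered family of such sets contains a member of the family. It is \emph{co-sober} \cite{ELS} if each $K\in\cQ(X)$ that is not the union of two strictly smaller members of $\cQ(X)$ is \emph{principal}, that is, of the form $\ua x$.

We identify $K\in\cQ(X)$ with its filter of open neighbourhoods. For well-filtered $X$, this makes $\cQ(X)$ a subalgebra of $\OF(X)$, with union as operation and filtered intersections as directed suprema. Sober dcpos are well-filtered and satisfy $\cQ(X)=\OF(X)$ by the Hofmann--Mislove theorem \cite[Section II-1]{dom}.

\begin{thm}\label{th:classes}
The formal lenses form the $\A$-repletion of $X$ in each of the following cases:
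\begin{enumerate}[label=(\alph*)]
\item $X$ is core-compact;
\item $X$ is sober and countably generated;
\item $X$ is sober and co-sober.
\end{enumerate}
They do not form the $\A$-repletion for some countable complete lattice, nor for some frame whose Scott topology is sober and second countable.
\end{thm}

Case (a) follows from Theorem~\ref{th:main}(b), since continuous lattices are reflexive by Lawson duality \cite[Section IV-2]{dom}. The remaining assertions are proved in the next three subsections.

\subsection{Compact saturated sets}

For $E\subseteq X$ let $\langle E\rangle=\{W\in\cO(X)\mid E\subseteq W\}$. The following lemma is of a familiar kind, and we do not claim it as new; see \cite{XJ} for related results on countable dcpos.

\begin{lem}\label{lem:count}
If $X$ is countably generated, then the sets $\langle E\rangle$ with $E$ finite form a base of the Scott topology of $\cO(X)$.
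\end{lem}

\begin{proof}
These sets are Scott-open. Let $X_0$ be a countable generating set. The points $x$ that lie in the closure of $X_0\cap\da x$ form a sub-dcpo containing $X_0$, hence all of $X$. So $U=\ua(U\cap X_0)$ for every open set $U$.

Let $\mathcal W\subseteq\cO(X)$ be Scott-open and $U\in\mathcal W$. We need a finite $E\subseteq U$ with $\langle E\rangle\subseteq\mathcal W$, and we may assume $U\ne\emptyset$. List $U\cap X_0$ as $b_0,b_1,\dots$, allowing repetitions. If there is no such $E$, we can choose open sets $V_n\notin\mathcal W$ containing $b_0,\dots,b_n$. Put $W_n=U\cap\bigcap_{m\ge n}V_m$.

The upper set $W_n$ is open. Indeed, a directed set with supremum in $W_n$ has an element $d\in U$. Then $d\geq b_j$ for some $j$, so $d\in V_m$ for all $m\ge j$. Some larger element of the directed set also lies in the finitely many $V_m$ with $n\le m<j$, and hence in $W_n$.

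The $W_n$ increase and have union $U$, so some $W_n$ belongs to $\mathcal W$. Then $V_n\in\mathcal W$, a contradiction.
\end{proof}

\begin{prop}\label{prop:Qexact}
Let $X$ be well-filtered, and either countably generated or co-sober. Then $\cQ(X)$ is exact.
\end{prop}

\begin{proof}
Let $\fF$ be an open filter of $\cQ(X)$ with trace $U$. If $K\in\fF$ and $x\in K$, then $\ua x\in\fF$, so $K\subseteq U$. Conversely, let $K\in\cQ(X)$ with $K\subseteq U$.

If $X$ is countably generated, apply Lemma~\ref{lem:count} to the neighbourhood filter of $K$. We get a finite $E\subseteq U$ such that every open set containing $E$ contains $K$. Thus $K\subseteq\ua E$. As $\ua E=\bigcup_{x\in E}\ua x$ belongs to $\fF$, so does $K$.

If $X$ is co-sober, suppose that $K\notin\fF$. The complement of $\fF$ is closed under filtered intersections. By Zorn's lemma it has a member $K'\subseteq K$ that is minimal under inclusion. Since $\fF$ is closed under binary unions, $K'$ is not the union of two smaller members of $\cQ(X)$. Hence $K'=\ua x$ with $x\in U$, which contradicts $K'\notin\fF$.
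\end{proof}

For sober $X$ we have $\cQ(X)=\OF(X)$, so this proves cases (b) and (c) of Theorem~\ref{th:classes}.

\subsection{A countable counterexample}

For a closed set $G\subseteq X$ define
\[
\cK_G=\{W\in\cO(X)\mid X\setminus\da y\subseteq W\text{ for some }y\in G\}.
\]

\begin{lem}\label{lem:KG}
If $X$ is countably generated, well-filtered and coherent, then $\cK_G$ is Scott-compact in $\cO(X)$.
\end{lem}

\begin{proof}
We may assume $G\neq\emptyset$. By Lemma~\ref{lem:count} and Alexander's subbase lemma, it suffices to consider a cover by sets $\langle\{a\}\rangle$, $a\in T$. These sets cover $\cK_G$ if and only if no $y\in G$ is an upper bound of $T$, that is, $\bigcap_{a\in T}\ua a\subseteq X\setminus G$. By coherence and well-filteredness, this inclusion then holds for a finite subset of $T$.
\end{proof}

For these dcpos the repletion has a closed form, whether or not they are sober.

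\begin{prop}\label{prop:closedform}
Let $X$ be countably generated, well-filtered and coherent. Then $\cE(X)=\cQ(X)$, so that
\[
\A(X)=\{(C,K)\in\cH(X)\times\cQ(X)\mid C\cap K\ne\emptyset\}.
\]
This is all of $\cL(X)$ if and only if $X$ is sober.
\end{prop}

\begin{proof}
Proposition~\ref{prop:Qexact} gives $\cQ(X)\subseteq\cE(X)$. Let $\cU\in\cE(X)$ and $K=\bigcap\cU$. Take an open set $U\supseteq K$ and put $G=X\setminus U$. By Lemma~\ref{lem:KG},
\[
\fF=\{\cV\in\OF(X)\mid\cK_G\subseteq\cV\}
\]
is an open filter of $\OF(X)$. Its trace is $\bigcap_{y\in G}(X\setminus\da y)=U$. Each $y\in G$ is omitted by some member of $\cU$, so $X\setminus\da y\in\cU$. Thus $\cU\in\fF$, and $\cU\in\OF(X)'$ yields $U\in\cU$. Hence $\cU$ is the neighbourhood filter of $K$. As $\cU$ is proper and Scott-open, $K$ is nonempty and compact.

If $X$ is sober, then $\cQ(X)=\OF(X)$. Conversely, assume this equality and let $G$ be an irreducible closed set. The open sets meeting $G$ form a member of $\OF(X)$, so they are the neighbourhoods of some $K\in\cQ(X)$. Since $X\setminus G$ is not among them, there is a point $y\in K\cap G$. Every open set meeting $G$ contains $y$, so $G=\da y$.
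\end{proof}

Complete lattices are well-filtered \cite{XL} and coherent \cite{JJL}. Miao, Xi, Li and Zhao \cite{MXLZ} constructed a countable complete lattice $Y$ that is not sober. By Proposition~\ref{prop:closedform}, $\A(Y)\neq\cL(Y)$.

\subsection{A sober counterexample}

Call $K\in\cQ(X)$ \emph{prime} if $K\subseteq K_1\cup K_2$ with $K_1,K_2\in\cQ(X)$ implies $K\subseteq K_1$ or $K\subseteq K_2$.

\begin{lem}\label{lem:prime}
If a sober dcpo $X$ has a non-principal prime $K\in\cQ(X)$, then $\A(X)\ne\cL(X)$.
\end{lem}

\begin{proof}
The set $\fF=\{K'\in\cQ(X)\mid K\not\subseteq K'\}$ is the complement of a principal ideal of $\cQ(X)$, so it is open. It is a filter because $K$ is prime. Its trace contains $K$ because $K$ is not principal. But $K\notin\fF$, so $\OF(X)=\cQ(X)$ is not exact.
\end{proof}

In a coherent dcpo, a member $K$ of $\cQ(X)$ that is not the union of two smaller ones is prime, as one sees by intersecting $K_1$ and $K_2$ with $K$. Together with Theorem~\ref{th:classes}(c), this gives a second exact criterion.

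\begin{cor}
For a sober coherent dcpo $X$, we have $\A(X)=\cL(X)$ if and only if $X$ is co-sober.
\end{cor}

Sober dcpos that are not co-sober were first found in \cite{SWXZ}. We use the example of Xu and Ji \cite[Corollary 3.5]{XJ}, namely the frame $Z=\cO(Y)$ with $Y$ as above, and include a verification.

By Lemma~\ref{lem:count}, $Z$ is second countable. Let $\mathcal Z\subseteq Z$ be closed and irreducible, and let $W=\bigcup\mathcal Z$. By irreducibility, $\langle E\rangle$ meets $\mathcal Z$ for every finite $E\subseteq W$. So $W\in\mathcal Z$, and $Z$ is sober.

Choose an irreducible closed set $G\subseteq Y$ without a greatest element. Then $\cK_G\in\cQ(Z)$ by Lemma~\ref{lem:KG}. It is not principal, since a least element would have the form $Y\setminus\da y$ with $y$ greatest in $G$.

To see that $\cK_G$ is prime, let $\cK_G\subseteq\cK_1\cup\cK_2$ with $\cK_i\in\cQ(Z)$, and consider the lower sets
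\[
G_i=\{y\in Y\mid Y\setminus\da y\in\cK_i\}.
\]
As $\cK_i$ is saturated, $Y\setminus G_i=\bigcap\cK_i$. If a directed supremum $\bigvee_j y_j$ lies in this set, then the sets $\langle\{y_j\}\rangle$ form a directed open cover of $\cK_i$, so some $y_j$ lies in $\bigcap\cK_i$. Thus $G_i$ is closed. From $G\subseteq G_1\cup G_2$ we get $G\subseteq G_i$ for some $i$, and then $\cK_G\subseteq\cK_i$.

Lemma~\ref{lem:prime} now gives $\A(Z)\neq\cL(Z)$, which completes the proof of Theorem~\ref{th:classes}.

\section{Prototypes for the Plotkin powerdomain}\label{sec:plotkin}

Let $\D=\Sigma\times\Sigma$, with elements $0<a,b<1$. By (F4), $\cP(\D)$ consists of the $\delta(E)$ for the twelve nonempty order-convex subsets $E$ of $\D$. We say that $R$ is a \emph{Plotkin prototype} if $X\to\cP(X)$ is the $R$-repletion for every continuous dcpo $X$.

Only dcpo-semilattices need to be considered as prototypes. Indeed, for a discrete three-element $X$, a semilattice law holds for the three evaluation maps in $R^{R^X}$ only if it holds in $R$.

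\begin{thm}\label{th:plotkin}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item A dcpo-semilattice $R$ is a Plotkin prototype if and only if $\cP(\D)$ is $R$-complete. In particular, $\cP(\D)$ is a Plotkin prototype.
\item Let $A$ be a continuous dcpo with a least element. Then $\cP(A)$ is a Plotkin prototype if and only if $A$ contains two incomparable elements with a common upper bound.
\item For every dcpo-semilattice $R$ there is a sober dcpo $X$, countable if $R$ is finite, such that the homomorphisms $\cP(X)\to R$ do not separate points. Hence $\cP(X)$ is not isomorphic to $R(X)$, nor to any other subalgebra of a power of $R$.
\end{enumerate}
\end{thm}

\subsection{Testing the Heckmann conditions}

Each Heckmann condition involves only two open sets, and a pair of open sets is a continuous map into $\D$. This is the reason for the first assertion.

\begin{proof}[Proof of Theorem~\ref{th:plotkin}(a)]
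Necessity is clear. Suppose that $\cP(\D)$ is $R$-complete. Since $\Sigma$ is a retract of $\D$, the algebra $\A\cong\cP(\Sigma)$ is a retract of $\cP(\D)$ and hence $R$-complete. By (F3), every $\cL(X)$ is then $R$-complete.

A continuous map $f\colon X\to\D$ induces a homomorphism
\[
\cL(f)\colon\cL(X)\to\cL(\D),\qquad (C,\cU)\mapsto\bigl(\da f(C),\{W\mid f^{-1}(W)\in\cU\}\bigr).
\]
The set $\da f(C)$ meets an open set $W$ if and only if $C$ meets $f^{-1}(W)$. Hence $\cL(f)(C,\cU)$ satisfies (H1) and (H2) at $U,W$ if and only if $(C,\cU)$ satisfies them at $f^{-1}(U),f^{-1}(W)$. Every pair of open sets of $X$ has the form $f^{-1}(\ua a),f^{-1}(\ua b)$ for some $f$. Therefore
\[
\Val(X)=\bigcap_{f\colon X\to\D}\cL(f)^{-1}\bigl(\Val(\D)\bigr).
\]
As $\Val(\D)\cong\cP(\D)$ is $R$-complete, so is $\Val(X)$, for every dcpo $X$. For continuous $X$ the claim now follows from (F4) and Lemma~\ref{lem:free}.
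\end{proof}

\subsection{Trees}

Call a dcpo with a least element a \emph{tree} if any two elements with a common upper bound are comparable.

\begin{lem}\label{lem:tree}
Let $A$ be a continuous tree. If $(C,\cU)$ and $(C',\cU')$ are elements of $\Val(A)$ with a common upper bound in $\Val(A)$, then $(C\cup C',\cU)$ and $(C,\cU\cap\cU')$ belong to $\Val(A)$.
\end{lem}

\begin{proof}
Both expressions depend continuously on the two given elements, and $\Val(A)$ is a sub-dcpo of $\cH(A)\times\OF(A)$. Basis elements way below the given elements are way below their common upper bound, so they have a common upper bound in the basis. By (F4) we may thus assume that the given elements are $\delta(E)$ and $\delta(E')$, and that both lie below some $\delta(E'')$.

Every point of $E'$ lies below a point of $E''$, which in turn lies above a point of $E$. Since $A$ is a tree, it follows that $E'\subseteq\ua E\cup\da E$. The two expressions are therefore $\delta(E\cup(E'\cap\ua E))$ and $\delta(E\cup(E'\cap\da E))$.
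\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plotkin}(b)]
Put $R=\cP(A)=\Val(A)$. Suppose that $x,y\le z$ in $A$ with $x,y$ incomparable. The map $\D\to A$ sending $0,a,b,1$ to $\bot,x,y,z$ has the continuous retraction $w\mapsto([w\not\le y],[w\not\le x])$, where $a=(1,0)$ and $b=(0,1)$. So $\cP(\D)$ is a retract of $R$, and (a) applies.

Now let $A$ be a tree. If $A$ has only one point, then so has every $R$-repletion, and $R$ is not a Plotkin prototype. Otherwise $\Sigma$ is a retract of $A$. Then $\A$ is a retract of $R$, so $\cL(\D)$ is $R$-complete. We show that $\eta\colon\D\to\cL(\D)$ is $R$-equable.

The formal lenses of $\D$ are the pairs $(C,Q)$ of a lower set and an upper set that meet. If $0\in Q$, such a pair is $\delta(C)$, and if $1\in C$, it is $\delta(Q)$. Otherwise $C=\da E$ and $Q=\ua E'$ for intersecting subsets $E,E'$ of $\{a,b\}$. So, besides the twelve elements of $\cP(\D)$, there are exactly four formal lenses:
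\begin{equation}\label{eq:four}
(\da\{a,b\},\ua a),\quad(\da a,\ua\{a,b\}),\quad(\da\{a,b\},\ua b),\quad(\da b,\ua\{a,b\}).
\end{equation}

Let $f\colon\D\to R$ be monotone, and write $f(d)=(C_d,\cU_d)$. The formula
\[
f^\dagger(C,Q)=\Bigl(\bigcup_{d\in C}C_d,\ \bigcap_{d\in Q}\cU_d\Bigr)
\]
defines a homomorphism $\cL(\D)\to\cH(A)\times\OF(A)$ that extends $f$ and depends monotonically on $f$. It maps each $\delta(E)$ into $R$. It also maps the four elements \eqref{eq:four} into $R$, by Lemma~\ref{lem:tree} applied to $f(a),f(b)\le f(1)$. The extension is unique, because $R$ is a subalgebra of a power of $\A$ and $\eta\colon\D\to\cL(\D)$ is $\A$-equable.

Thus $R(\D)=\cL(\D)$ has sixteen elements, whereas $\cP(\D)$ has twelve.
\end{proof}

In particular, the lifted booleans suggested in \cite[Section 5]{BKS} do not give a Plotkin prototype. Neither does any other flat domain.

\subsection{No prototype works for all dcpos}

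Let $\kappa$ be an infinite cardinal. Let $X_\kappa$ consist of the finite partial functions from $\kappa$ to $2=\{0,1\}$, ordered by extension, together with a top element $\top$. Each partial function has only finitely many elements below it. So $X_\kappa$ is a dcpo in which every infinite directed set has supremum $\top$.

This dcpo is sober. A closed set $G$ not containing $\top$ has no infinite directed subsets, so all its lower subsets are closed. If $G$ is irreducible, any $p,q\in G$ have a common upper bound in $G$, since otherwise $G=(G\setminus\ua p)\cup(G\setminus\ua q)$. Thus $G$ is directed and finite, and has a greatest element.

Let $\iota\colon X_\kappa\to\cP(X_\kappa)$ be the canonical map. For finite $s\subseteq\kappa$ put
\[
e=\iota(\top),\qquad t_s=e\uplus\biguplus_{p\in 2^s}\iota(p).
\]
If $s\subseteq s'$, idempotence gives $t_s=e\uplus\biguplus_{p\in2^{s'}}\iota(p|_s)\le t_{s'}$. So the $t_s$ have a directed supremum $t$. The following proposition implies Theorem~\ref{th:plotkin}(c), with $\kappa=\omega$ if $R$ is finite.

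\begin{prop}\label{prop:kappa}
We have $t\ne e$, but $h(t)=h(e)$ for every homomorphism $h$ from $\cP(X_\kappa)$ to a dcpo-semilattice $R$ of cardinality less than $\kappa$.
\end{prop}

\begin{proof}
For a finite partial function $p$, let $Z_p$ be the clopen set of its extensions in the Cantor cube $2^\kappa$.

\emph{Step 1: $t\neq e$.} The regular open subsets of $2^\kappa$ form a complete Boolean algebra, and hence a dcpo-semilattice under intersection. Map $X_\kappa$ into it by $p\mapsto2^\kappa\setminus Z_p$ and $\top\mapsto2^\kappa$. This map is continuous, because for an infinite directed set of partial functions the intersection of the $Z_p$ is nowhere dense. Its homomorphic extension sends $e$ to $2^\kappa$. It sends each $t_s$, and therefore $t$, to $\emptyset$.

\emph{Step 2: reduction to meets.} Given $h$, write $\mathbf 1=h(e)$ and
\[
M=\{r\in R\mid r\le\mathbf 1,\ r\uplus\mathbf 1=r\}.
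\]
This is a subalgebra with greatest element $\mathbf 1$. On $M$ the operation is the binary meet: we have $r\uplus r'\le r\uplus\mathbf 1=r$, and $w\le r,r'$ implies $w=w\uplus w\le r\uplus r'$. The map $f(x)=h(\iota(x))\uplus\mathbf 1$ from $X_\kappa$ to $M$ is continuous, and $f(\top)=\mathbf 1$. Put $u=h(t)$, so that $u=\bigvee_s\bigwedge_{p\in2^s}f(p)$. We must show that $u=\mathbf 1$.

Say that a finite set $s\subseteq\kappa$ \emph{supports} a clopen set $c\subseteq2^\kappa$ if $c$ is a union of sets $Z_p$ with $p\in2^s$. Define
\[
g_0(c)=\bigvee_{s\text{ supports }c}\ \bigwedge\{f(p)\mid p\in2^s,\ Z_p\subseteq c\},
\]
where the empty meet is $\mathbf 1$. The supremum is directed, by the same argument as for the $t_s$. Since meets in $M$ are continuous, $g=g_0$ satisfies
\begin{equation}\label{eq:g}
g(\emptyset)=\mathbf 1,\qquad g(c\cup d)=g(c)\wedge g(d),\qquad g(2^\kappa)=u,\qquad g(Z_p)\ge f(p)
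\end{equation}
for all clopen sets $c,d$ and all $p$. The maps from the clopen sets to $M$ that satisfy \eqref{eq:g} are closed under pointwise directed suprema. By Zorn's lemma there is a maximal such map $g$. Note that $g$ reverses inclusions.

\emph{Step 3: if $g(c)=g(d)$, then $g(c\cap d)=g(d)$.} Let $k=c\cup(2^\kappa\setminus d)$. Then
\[
g(k)=g(c)\wedge g(2^\kappa\setminus d)=g(d)\wedge g(2^\kappa\setminus d)=u.
\]
Hence the map $g'(b)=g(b\cap k)$ satisfies \eqref{eq:g}, and $g'\ge g$. Maximality gives $g'=g$. In particular $g(d)=g(d\cap k)=g(c\cap d)$.

\emph{Step 4: counting.} For $\alpha<\kappa$ and $i\in2$, let $c_\alpha^i=\{z\in2^\kappa\mid z(\alpha)=i\}$. As $\kappa$ is infinite and $|M|<\kappa$, the map $\alpha\mapsto(g(c^0_\alpha),g(c^1_\alpha))$ has a constant value $(v_0,v_1)$ on some infinite set $I\subseteq\kappa$.

For nonempty finite $s\subseteq I$, let $p_s^i$ be the function with domain $s$ and constant value $i$. By Step~3 and induction on $|s|$,
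\[
f(p^i_s)\le g\Bigl(\bigcap_{\alpha\in s}c^i_\alpha\Bigr)=v_i .
\]
For fixed $i$, the $p_s^i$ form an infinite directed set, whose supremum is $\top$. So $v_0=v_1=\mathbf 1$ by continuity of $f$. For any $\alpha\in I$ we conclude that $u=g(c^0_\alpha\cup c^1_\alpha)=v_0\wedge v_1=\mathbf 1$.
\end{proof}

\begin{rem}
The choice of a maximal $g$ adapts an argument familiar from the Sikorski--Monteiro extension theorem for Boolean algebras \cite{Mon}.
\end{rem}

\section{Final remarks}

\subsubsection*{The two parts of the original theorem}
The countable sober dcpo $X_\omega$ separates them. Its $\A$-repletion consists of all formal lenses by Theorem~\ref{th:classes}, but its Plotkin powerdomain does not embed in any power of $\A$.

\subsubsection*{Sets of dcpos}
Theorem~\ref{th:plotkin}(c) necessarily involves a proper class of dcpos. For a set-indexed family $(X_i)$, take $R=\prod_i\cP(X_i)$. By idempotence each factor is a retract of $R$, so Lemma~\ref{lem:free} gives $R(X_i)\cong\cP(X_i)$ for all $i$.

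\subsubsection*{The Smyth powerdomain}
The algebra in Step~1 of Proposition~\ref{prop:kappa} is a meet-semilattice. Hence the images of $t$ and $e$ remain distinct in the free dcpo-meet-semilattice over $X_\kappa$. It follows that no prototype induces the Smyth powerdomain, taken as this free algebra, on all dcpos. In contrast, $\Sigma_\vee$ induces the Hoare powerdomain on all dcpos \cite[Section 4.1]{BKS}.

\subsubsection*{Limitations}
In general we describe $\cE(X)$ as a greatest exact subalgebra, obtained by transfinite iteration. No step is needed in the reflexive case, and one step suffices in Proposition~\ref{prop:closedform}. We do not know whether the length of the iteration is bounded over all dcpos.

\begin{thebibliography}{99}

\bibitem{BKS} I.~Battenfeld, K.~Keimel and T.~Streicher. Observationally-induced algebras in Domain Theory. \emph{Logical Methods in Computer Science} 10(3:18):1--26, 2014.

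\bibitem{BS} I.~Battenfeld and M.~Schr\"oder. Observationally-induced effect monads: upper and lower powerspace constructions. \emph{Electronic Notes in Theoretical Computer Science} 276, 2011.

\bibitem{CKL} Y.~Chen, H.~Kou and Z.~Lyu. Upper powerdomains of quasicontinuous dcpos. \emph{Theoretical Computer Science}, 2024.

\bibitem{ELS} M.~Escard\'o, J.~Lawson and A.~Simpson. Comparing Cartesian closed categories of (core) compactly generated spaces. \emph{Topology and its Applications} 143:105--145, 2004.

\bibitem{dom} G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove and D.~S. Scott. \emph{Continuous Lattices and Domains}. Cambridge University Press, 2003.

\bibitem{HeckObs} R.~Heckmann. Observable modules and power domain constructions. In \emph{Semantics of Programming Languages and Model Theory}. Gordon and Breach, 1993.

\bibitem{HeckVal} R.~Heckmann. Abstract valuations: a novel representation of Plotkin power domain and Vietoris hyperspace. \emph{Electronic Notes in Theoretical Computer Science} 6, 1997.

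\bibitem{HL} K.~H. Hofmann and J.~D. Lawson. On the order-theoretical foundation of a theory of quasicompactly generated spaces without separation axiom. \emph{Journal of the Australian Mathematical Society (Series A)} 36:194--212, 1984.

\bibitem{JJL} X.~Jia, A.~Jung and Q.~Li. A note on coherence of dcpos. \emph{Topology and its Applications} 209:235--238, 2016.

\bibitem{MXLZ} H.~Miao, X.~Xi, Q.~Li and D.~Zhao. Not every countable complete distributive lattice is sober. \emph{Mathematical Structures in Computer Science} 33, 2023. See also arXiv:2205.00250.

\bibitem{Mon} A.~Monteiro. G\'en\'eralisation d'un th\'eor\`eme de R.~Sikorski sur les alg\`ebres de Boole. \emph{Bulletin des Sciences Math\'ematiques} 89:65--74, 1965.

\bibitem{SWXZ} C.~Shen, G.~Wu, X.~Xi and D.~Zhao. Sober Scott spaces are not always co-sober. \emph{Topology and its Applications} 282, 2020.

\bibitem{XL} X.~Xi and J.~Lawson. On well-filtered spaces and ordered sets. \emph{Topology and its Applications} 228:139--144, 2017.

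\bibitem{XJ} X.~Xu and W.~Ji. Scott topologies of spatial frames and co-sobriety of Hoare power spaces. arXiv:2612.00722, 2026.

\end{thebibliography}

\end{document}
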